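\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.125in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\p}{\partial}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Parabolic geometries and Einstein metrics of split signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

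\begin{abstract}
Given a regular normal parabolic geometry on a manifold $N$, we construct a canonical split-signature Einstein metric with non-zero scalar curvature, together with a compatible symplectic form, on the bundle $M\to N$ of Weyl structures in three situations: for torsion-free geometries with any grading, for $|1|$-graded geometries with any torsion, and for parabolic contact structures with any torsion. Earlier constructions needed the geometry to be both torsion-free and $|1|$-graded. In every dimension, the metrics arising from a $|1|$-grading of an absolutely simple Lie algebra are locally characterized by a pointwise curvature condition, which generalises anti-self-duality. We also determine the Killing vector fields of these metrics and of the contact ones.
\end{abstract}
\maketitle

\section{Introduction}

A parabolic geometry on a smooth $n$-manifold $N$ is a Cartan geometry modelled on a generalised flag variety $G/P$. Projective, conformal and CR structures are examples. The Weyl structures of such a geometry are the sections of a rank $n$ affine bundle $\pi:M\to N$, which can be identified with the bundle of linear connections on the densities of $N$. The total space $M$ carries a tautological symplectic form $\Omega$. We show that for three large classes of parabolic geometries it also carries a canonical Einstein metric $g$, such that $(g,\Omega)$ is a bi-Lagrangian, or almost para-K\"ahler, structure. In local coordinates
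\[
g=2\left(d\xi_i+A_{ij}(x,\xi)\,dx^j\right)dx^i,\qquad \Omega=d\xi_i\wedge dx^i,\qquad \Ric(g)=(n+1)g,
\]
and the fibres of $\pi$ are tangent to a parallel null distribution. Canonical means that local isomorphisms of geometries lift to isometries.

For projective structures this is the construction of Dunajski and Mettler~\cite{DM}; the local metrics had appeared in~\cite{CGGV}. It is also proved in~\cite{DM} that a four-dimensional anti-self-dual Einstein metric with non-zero scalar curvature and a parallel field of anti-self-dual null planes comes locally from a projective surface. \v Cap and Mettler~\cite{CM1,CM2} extended the construction to \emph{torsion-free $|1|$-graded} geometries, and this is the most general result known to us. They pair the components of the Cartan connection with the Killing form, and prove that the resulting $2$-form is closed only under these two hypotheses. The hypotheses exclude all CR structures. They also force flatness for most $|1|$-gradings.

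We show that either hypothesis can be dropped. Assume that the complexified Lie algebra of $G$ has no ideal $\mathfrak{sl}(2,\C)$. Then a regular normal parabolic geometry has a canonical Einstein metric in each of the following cases:
\begin{itemize}
\item[(i)] it is torsion-free, and the grading is arbitrary (Theorem~\ref{theo_tf});
\item[(ii)] it is $|1|$-graded, and the torsion is arbitrary (Theorem~\ref{theo_ahs});
\item[(iii)] it is a parabolic contact structure, and the torsion is arbitrary (Theorem~\ref{theo_contact} and Remark~\ref{rmk_C}).
\end{itemize}
In Theorem~\ref{theo_char} we extend the local characterization of~\cite{DM} to all dimensions and to all $|1|$-gradings of absolutely simple Lie algebras. The only hypothesis replacing anti-self-duality is that one component of the curvature has the right algebraic type at each point. Theorem~\ref{theo_kill} identifies the Killing fields of these metrics, and of the contact ones, with the symmetries of $N$.

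In case (i) we replace the Killing form by the Koszul form, as is done for homogeneous para-K\"ahler Einstein metrics~\cite{AMT}. The Ricci tensor is then controlled by the curved Casimir operator of \v Cap and Sou\v cek~\cite{CSo}. In case (ii) the metric of~\cite{CM1} is corrected by a tensor from $N$. In case (iii) we pass to a Ricci-flat cone, written in the null-K\"ahler form of~\cite{Du}, and solve one scalar equation by four algebraic steps. We do not settle the remaining case, that of geometries with torsion whose grading is neither a $|1|$-grading nor a contact grading.

\section{Preliminaries}

\subsection{Algebraic preliminaries}
Our reference for parabolic geometries is~\cite{CS}. Let $\fg=\fg_{-r}\oplus\dots\oplus\fg_r$ be a real semisimple Lie algebra with an $|r|$-grading, and write $\fg=\fg_-\oplus\fg_0\oplus\fp_+$ and $\fp=\fg_0\oplus\fp_+$. We always assume that $\mathfrak{sl}(2,\C)$ is not an ideal of $\fg_\C$. We put
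\[
n=\dim\fg_-,\qquad \Lambda=n+1,
\]
and sum over repeated indices. The Killing form $B$ identifies $\fp_+$ with $(\fg/\fp)^*$. Let $X_i,W^i$ be dual bases of $\fg_-,\fp_+$, and let $e_a,e^a$ be dual bases of $\fg_0$. The element
\[
Z=[W^i,X_i]
\]
is central in $\fg_0$ and satisfies $B(Z,Y)=\tr(\ad Y|_{\fp_+})$ for $Y\in\fp$. It is dual to the sum of the roots of $\fp_+$, so $\ad Z$ has positive eigenvalues on $\fp_+$. The form $B(Z,\cdot)$ is the \emph{Koszul form}.

Roots and weights refer to complexifications, and inner products are induced by $B$. Let $\rho$ and $\rho_0$ be the half sums of the positive roots of $\fg$ and $\fg_0$. The highest root $\theta$ of a simple ideal with dual Coxeter number $h^\vee$ has $|\theta|^2=1/h^\vee\le 1/3$. On any $\fg_0$-module consider the operator
\[
c=e_ae^a-Z .
\]
It acts on an irreducible summand with lowest weight $\mu$ by $|\mu|^2-2(\mu,\rho)$.

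\begin{lemma}\label{lem_c}
The operator $1-c$ is invertible on $\fp_+\otimes\fp_+$.
\end{lemma}
\begin{proof}
Here $\mu=\beta+\gamma$ is a sum of two positive roots. Every positive root satisfies $|\beta|^2\le 2(\beta,\rho)$, so the eigenvalue of $c$ is at most $2(\beta,\gamma)\le 2/3$.
\end{proof}

The space $\bigwedge^\bullet\fp_+\otimes\fg$ carries the cohomology differential $\p$ of $\fg_-$ and the homology differential $\p^*$ of $\fp_+$. They satisfy
\begin{equation}\label{kostant}
\p^*(W\wedge\varphi)+W\wedge\p^*\varphi=-W\cdot\varphi\quad(W\in\fp_+),\qquad \p\p^*+\p^*\p=\tfrac12(c-1).
\end{equation}
The second identity is Kostant's formula~\cite{Ko}, \cite[\S3.3]{CS}, the Casimir operator of $\fg$ being $1$ on $\fg$.

\subsection{Parabolic geometries}
A parabolic geometry is a principal $P$-bundle $\G\to N$ with a Cartan connection $\omega=\omega_-+\omega_0+\omega_+\in\Omega^1(\G,\fg)$. For $X\in\fg$ put $\tilde X=\omega^{-1}(X)$. The curvature function $\kappa:\G\to\bigwedge^2\fp_+\otimes\fg$ is defined by
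\[
\kappa(X,Y)=[X,Y]-\omega([\tilde X,\tilde Y]).
\]
It is $P$-equivariant and vanishes if $X\in\fp$. All geometries below are regular and normal; the latter means $\p^*\kappa=0$. A geometry is \emph{torsion-free} if $\kappa(X,Y)\in\fp$ for all $X,Y$. In that case the Bianchi identity reads
\begin{equation}\label{bianchi}
W^i\wedge\tilde X_i\kappa+\p\kappa=0 .
\end{equation}
A Weyl structure is a reduction of $\G$ to the Levi subgroup $G_0\subset P$, that is, a section of $\G/G_0\to N$; see~\cite{He,CM1}.

\subsection{Walker metrics}
We write $2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$. By Walker's theorem~\cite{Wa}, a $2n$-dimensional metric with a parallel null distribution $V$ of rank $n$ has the local form
\begin{equation}\label{walker}
g=2\left(d\xi_i+A_{ij}\,dx^j\right)dx^i,\qquad A_{ij}=A_{ji},
\end{equation}
with $V$ spanned by $\p^i=\p/\p\xi_i$. Put $\p_i=\p/\p x^i$ and
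\[
\delta_i=\p_i-A_{ij}\p^j,\qquad a_i=\p^jA_{ij},\qquad T_{ijk}=\delta_iA_{jk}-\delta_jA_{ik},\qquad E_{ij}=\p^kT_{kij}.
\]
The $\delta_i$ span a null complement $H$ to $V$, and $[\delta_i,\delta_j]=-T_{ijk}\p^k$. Expanding,
\begin{equation}\label{Eform}
E_{ij}=\p^k\p_kA_{ij}-A_{kl}\,\p^k\p^lA_{ij}+\p^kA_{il}\,\p^lA_{kj}-a_l\,\p^lA_{ij}-\delta_ia_j .
\end{equation}

\begin{prop}\label{prop_ricci}
The Ricci tensor of~\eqref{walker} is given by
\[
\Ric(\p^i,\p^j)=0,\qquad \Ric(\delta_i,\p^j)=\p^ja_i,\qquad \Ric(\delta_i,\delta_j)=-E_{ij}-E_{ji}.
\]
In particular $\Ric(g)=\Lambda g$ if $a_i=\Lambda\xi_i$ and $E=0$.
\end{prop}
\begin{proof}
The cyclic sum of $T_{ijk}$ vanishes. It follows that the connection for which the frame $(\delta_i,\p^i)$ is parallel along $V$, and
\begin{equation}\label{LC}
{}^g\nabla_{\delta_i}\p^k=\p^kA_{ij}\,\p^j,\qquad {}^g\nabla_{\delta_i}\delta_j=-\p^kA_{ij}\,\delta_k+T_{jki}\,\p^k ,
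\end{equation}
is metric and torsion-free. Its curvature satisfies $R(\p^k,\p^l)=0$ and
\begin{equation}\label{curv}
R(\p^l,\delta_i)\p^k=\p^l\p^kA_{ij}\,\p^j,\qquad R(\p^l,\delta_i)\delta_j=-\p^l\p^kA_{ij}\,\delta_k+\p^lT_{jki}\,\p^k .
\end{equation}
Since the curvature preserves $V$, this gives the first two formulae. By the pair symmetry of $R$, the component $\Ric(\delta_i,\delta_j)$ is the sum of $g(R(\p^l,\delta_i)\delta_j,\delta_l)=-E_{ji}$ and the same term with $i,j$ exchanged.
\end{proof}

By~\eqref{LC}, ${}^g\nabla_{\delta_i}v$ is the $V$-component of $[\delta_i,v]$ for $v\in\Gamma(V)$. Moreover the connection induced on $\det V$ has the form $a_idx^i$ with respect to $\p^1\wedge\dots\wedge\p^n$.

\subsection{The bundle of connections on densities}
Let $D\to N$ be the density bundle and let $\pi:M\to N$ be the affine bundle whose sections are the linear connections on $D$. A chart $(x^i)$ of $N$ gives fibre coordinates on $M$ by
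\[
\nabla|dx|=\Lambda\,\xi_idx^i\otimes|dx| .
\]
The same formula defines a tautological connection on $\pi^*D$. Its curvature is $\Lambda\Omega$, where $\Omega=d\xi_i\wedge dx^i$. The vertical bundle $V$ is identified with $\pi^*T^*N$.

We call a metric on $M$ \emph{adapted} if $g(v,\cdot)=\Omega(v,\cdot)$ for all $v\in V$. These are the metrics of the form~\eqref{walker} in the above coordinates. For such a metric $H$ is the unique complement to $V$ which is both null and Lagrangian. Thus $(g,\Omega)$ is a bi-Lagrangian structure, with $V$ parallel.

\section{From parabolic to bi-Lagrangian structures}

\subsection{The Cartan metric}\label{sec_cartan}
The bundle $D$ is associated to $\G$ by a character of $P$ with derivative $B(Z,\cdot)$. Let $f$ be the equivariant function on $\G$ representing $|dx|$. The $1$-form $df/f+B(Z,\omega)$ is semi-basic, so its value at $u\in\G$ is the pullback of a covector $\Lambda\,\xi_i(u)dx^i$. This defines a map $\psi:\G\to M$, which is independent of the chart. Equivariance of $\omega$ gives, for $b\in P$,
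\begin{equation}\label{fibre}
\psi(ub)=\psi(u)+\zeta,\qquad \Lambda\zeta=\Ad(b)Z-Z\in\fp_+ ,
\end{equation}
where $\zeta$ is regarded as a covector by means of the frame $u$. As $\ad Z$ is invertible on $\fp_+$, the map $b\mapsto\zeta$ is a diffeomorphism $P/G_0\to\fp_+$. Hence $\psi$ identifies $M$ with the bundle $\G/G_0$ of Weyl structures, a fact known from~\cite[\S5.1]{CS}. For $W\in\fp_+$ the vertical vector $\psi_*\tilde W$ is the covector $[W,Z]/\Lambda$, and
\begin{equation}\label{Omega}
\Lambda\,\psi^*\Omega(\tilde X,\tilde Y)=B(Z,\kappa(X,Y))-B(Z,[X,Y]).
\end{equation}
The \emph{Cartan metric} $g_0$ on $M$ is defined by the $G_0$-invariant quadratic form
\begin{equation}\label{g0}
\psi^*g_0=\frac2\Lambda\,B(Z,[\omega_-,\omega_+]).
\end{equation}
It is adapted by~\eqref{Omega}. For a $|1|$-grading $2Z$ is the grading element, and $g_0$ is a constant multiple of the metric of~\cite{CM1}. For longer gradings it is not.

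\subsection{Torsion-free geometries}

\begin{lemma}\label{lem_van}
The curvature of a torsion-free normal parabolic geometry satisfies
\[
B(Z,\kappa(X,Y))=0\qquad\text{and}\qquad [W^i,\kappa(X_i,X)]=0\qquad\text{for all }X,Y\in\fg .
\]
\end{lemma}
\begin{proof}
Apply $\p^*$ to~\eqref{bianchi}. Using~\eqref{kostant} and $\p^*\kappa=0$ we obtain
\[
(c-1)\kappa=2\,W^i\cdot\tilde X_i\kappa .
\]
This is the statement that $\kappa$ is an eigensection of the curved Casimir operator of~\cite{CSo}. Both expressions in the lemma have the form $s=\Phi\circ\kappa$ for a $\fp$-equivariant linear map $\Phi:\bigwedge^2\fp_+\otimes\fp\to\fp_+\otimes\fp_+$. Therefore
\[
(c-1)s=2\,W^i\cdot\tilde X_is .
\]
Decompose $s=\sum s_\ell$ according to the grading of $\fp_+\otimes\fp_+$, and suppose that $s_j\equiv0$ for $j<\ell$. The action of $W^i$ raises the degree, so $(c-1)s_\ell=0$. By Lemma~\ref{lem_c} we have $s_\ell\equiv 0$, and by induction $s\equiv0$.
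\end{proof}

Trace identities of this kind are familiar in particular geometries from Fefferman-type constructions; see for instance~\cite{CG}.

\begin{theo}\label{theo_tf}
For a torsion-free normal parabolic geometry of any grading, the Cartan metric satisfies $\Ric(g_0)=\Lambda g_0$. The distribution $H$ is integrable if and only if the geometry is flat.
\end{theo}
\begin{proof}
The image of $\omega^{-1}(\fg_-)$ in $TM$ is null. It is Lagrangian by~\eqref{Omega} and Lemma~\ref{lem_van}, so it equals $H$.

For $X\in\fg_-$ and $W\in\fp_+$ we have $\omega([\tilde X,\tilde W])=[X,W]$. So along $H$ the Levi-Civita connection on $V=\G\times_{G_0}\fp_+$ differs from the connection defined by $\omega_0$ by the endomorphism $W\mapsto[X,W]_+$. This endomorphism lowers the degree and has no trace. The connection induced on $|\det V|\cong\pi^*D$ along $H$ is therefore given by $B(Z,\omega_0)=B(Z,\omega)$. By the definition of $\psi$ this means $a_i=\Lambda\xi_i$.

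The tensor $T$ is minus the vertical part of the bracket of horizontal vector fields. At $\psi(u)$, and in the frame $u$, it is therefore
\[
T(X,Y)=\Lambda^{-1}[\kappa(u)(X,Y)_+,Z]=\Lambda^{-1}[\kappa(u)(X,Y),Z],
\]
where the second equality holds because the geometry is torsion-free. Apply this formula at $ub$ and transform back to the frame $u$. By equivariance of $\kappa$ the only effect is to replace $Z$ by $\Ad(b)Z$. So by~\eqref{fibre}, at the point $\psi(u)+\zeta$ we have
\begin{equation}\label{Taffine}
T(X,Y)=\left[\kappa(u)(X,Y),\ \Lambda^{-1}Z+\zeta\right].
\end{equation}
Differentiating in $\zeta=\zeta_kW^k$ gives $E(X,\cdot)=[\kappa(X_k,X),W^k]$, which vanishes by Lemma~\ref{lem_van}. Proposition~\ref{prop_ricci} shows that $g_0$ is Einstein.

Finally, by~\eqref{Taffine}, $T\equiv0$ if and only if the values of $\kappa$ commute with $Z$ and with $\fp_+$. Such values lie in $\fg_0$, which acts faithfully on $\fp_+$, so they vanish.
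\end{proof}

\subsection{$|1|$-graded geometries with torsion}\label{sec_ahs}
Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$. The tensor
\begin{equation}\label{modelC}
C^{kl}_{ij}=2\Lambda\,B\big([W^k,X_i],[W^l,X_j]\big)
\end{equation}
is symmetric in each pair of indices, because $\fg_{\pm1}$ are abelian. It is $G_0$-invariant and so defines a tensor field on $N$. As an endomorphism of $S^2\fg_1$ it equals $2\Lambda Q$, where $Q=e_a\otimes e^a$. The lowest weights of $\fg_1$ are simple roots, so $c=0$ on $\fg_1$, and hence $c=2Q$ on $S^2\fg_1$.

In a chart, the section $\xi=0$ of $M$ is a Weyl structure $\sigma$. Its Weyl connection $\nabla^\sigma$ preserves $C$ and $|dx|$. By~\eqref{fibre} the point $\xi$ is represented by $\sigma\exp W$ with $W=-2\Lambda\xi$. There $\omega_-$ is the soldering form, and
\[
\omega_+=dW+[\sigma^*\omega_0,W]+\tfrac12[W,[W,\omega_-]]+\sigma^*\omega_+ .
\]
Substituting in~\eqref{g0} shows that $g_0$ has the form~\eqref{walker} with
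\begin{equation}\label{quad}
A_{ij}=\tfrac12C^{kl}_{ij}\,\xi_k\xi_l-\Gamma^k_{ij}\,\xi_k+\Rho_{ij}.
\end{equation}
Here $\Rho$ is a symmetric tensor and $\Gamma^k_{ij}$ are the Christoffel symbols of the torsion-free connection $\nabla=\nabla^\sigma-\frac12\tau$, where $\tau$ is the torsion of $\nabla^\sigma$. For $\tau=0$ compare~\cite{CM2}.

\begin{lemma}\label{lem_quad}
Let $A$ be given by~\eqref{quad}, where $C(x)$ is linearly equivalent to~\eqref{modelC} at each point, $\Gamma$ are the Christoffel symbols of any torsion-free connection $\nabla$, and $\Rho$ is any symmetric tensor. Then $a_i=\Lambda\xi_i-\Gamma^j_{ij}$. If $\Gamma^j_{ij}=0$, then
\[
E_{ij}=\xi_l\,\nabla_kC^{kl}_{ij}+\Lambda\big((1-c)\Rho\big)_{ij}-\Ric_{ij}(\nabla).
\]
\end{lemma}
\begin{proof}
The part of $a_i$ which is linear in $\xi$, and the part of $E$ which is quadratic in $\xi$, depend algebraically on $C$ alone. They can be evaluated on $G/P$ in exponential coordinates, where $C$ is constant and $\Gamma=\Rho=0$. By the proof of Theorem~\ref{theo_tf} they are $\Lambda\xi_i$ and $0$. If $\Gamma^j_{ij}=0$, the remaining terms of~\eqref{Eform} are
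\[
\xi_m\big(\p_kC^{km}_{ij}+\Gamma^m_{kl}C^{kl}_{ij}-\Gamma^l_{ki}C^{km}_{lj}-\Gamma^l_{kj}C^{km}_{il}\big)
-\p_k\Gamma^k_{ij}+\Gamma^k_{il}\Gamma^l_{kj}+\Lambda\Rho_{ij}-C^{kl}_{ij}\Rho_{kl},
\]
as claimed.
\end{proof}

\begin{theo}\label{theo_ahs}
For any normal $|1|$-graded parabolic geometry there is a unique symmetric tensor field $h$ on $N$ such that $g=g_0+\pi^*h$ satisfies $\Ric(g)=\Lambda g$.
\end{theo}
\begin{proof}
The torsion $\tau$ is the $\fg_{-1}$-component of $\kappa$, so normality gives $[W^k,\tau(X_k,X_i)]=0$. Pairing this with the grading element, and with $[W^m,X_j]$, yields
\[
\tau^k_{ki}=0,\qquad \tau^l_{ki}\,C^{km}_{lj}=0 .
\]
Also $\tau^m_{kl}C^{kl}_{ij}=0$ because $\tau$ is skew. Since $\nabla^\sigma$ preserves $|dx|$ and $C$, these three identities show that $\nabla=\nabla^\sigma-\frac12\tau$ satisfies $\Gamma^j_{ij}=0$ and $\nabla_kC^{kl}_{ij}=0$.

Adding $\pi^*h$ to $g_0$ replaces $\Rho$ by $\Rho+h/2$. By Lemma~\ref{lem_quad} the new metric is Einstein if and only if
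\[
\Lambda(1-c)(\Rho+h/2)=\Ric(\nabla).
\]
By Lemma~\ref{lem_c} this has a unique solution $h$ in each chart. By uniqueness the local solutions agree on overlaps.
\end{proof}

\section{Parabolic contact structures}

In this section $\fg_\C$ is simple and not symplectic, and $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ is a contact grading. Thus $\dim\fg_{\pm2}=1$, $\dim\fg_{-1}=2m$ and $n=2m+1$. A geometry of this type is equivalent to a contact distribution on $N$ with a reduction of its structure group to $G_0$~\cite[\S4.2]{CS}. No condition on the torsion is imposed.

\subsection{The invariant quartic}
Let $\varpi$ be a symplectic form on $\fg_{-1}$ proportional to the Lie bracket, and let $\fk=\fg_0\cap\mathfrak{sp}(\fg_{-1})$. In this subsection only, the invariant form $(\cdot,\cdot)$ on $\fg$ is scaled so that long roots have squared length $2$. Define $\mu:S^2\fg_{-1}\to\fk$ and a quartic $q$ by
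\[
(\mu(x,y),Y)=\varpi(Yx,y)\quad (Y\in\fk),\qquad q(y)=\tfrac1{12}\big(\mu(y,y),\mu(y,y)\big).
\]
For functions on a symplectic vector space put
\[
\{\varphi,\chi\}_2=\varpi^{ac}\varpi^{bd}\,\frac{\p^2\varphi}{\p y^a\p y^b}\,\frac{\p^2\chi}{\p y^c\p y^d}.
\]

\begin{lemma}\label{lem_q}
We have $\{q,q\}_2=-(4m+8)\,q$. For $k=1,2,3,4$ the operator
\[
L_k=\{q,\cdot\}_2-(k-1)(2m+4-k)
\]
is invertible on the homogeneous polynomials of degree $4-k$ on $\fg_{-1}$.
\end{lemma}
\begin{proof}
Choose $e_\pm\in\fg_{\pm2}$ with $[x,y]=\varpi(x,y)e_-$ and $(e_+,e_-)=1$. Then $[e_+,e_-]$ is the grading element, and $[[e_+,x],y]=\mu(x,y)+\frac12\varpi(x,y)[e_+,e_-]$. The Jacobi identity for $[e_+,x],y,u$ gives the well-known relation (cf.~\cite{CaS})
\[
\mu(x,y)u-\mu(x,u)y=\tfrac12\varpi(x,y)u-\tfrac12\varpi(x,u)y-\varpi(y,u)x .
\]
Equivalently, the form
\begin{equation}\label{qtilde}
\tilde q(x,y,u,w)=\big(\mu(x,y),\mu(u,w)\big)+\tfrac12\varpi(x,u)\varpi(y,w)+\tfrac12\varpi(x,w)\varpi(y,u)
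\end{equation}
is totally symmetric. It is the polarisation of $12q$. Its first term equals $\varpi(k_ax,y)\varpi(k^au,w)$ for dual bases $k_a,k^a$ of $\fk$. Contracting~\eqref{qtilde} with $\varpi^{-1}$ in $x$ and $u$ shows that the Casimir operator $c_\fk=k_ak^a$ equals $m+\frac12$ on $\fg_{-1}$.

Let $Q'=\frac12\{q,\cdot\}_2$, acting on quadratic forms. It sends $\varpi(x,\cdot)\varpi(u,\cdot)$ to $y\mapsto\tilde q(x,u,y,y)$. Evaluating~\eqref{qtilde} on $(x,u,y,y)$ and on $(x,y,u,y)$ gives two descriptions:
\begin{itemize}
\item[(a)] the image of $Q'-1$ is $\fk$, viewed as the space of quadratic forms $\varpi(Yy,y)$;
\item[(b)] $Q'=k_a\otimes k^a-\frac12$.
\end{itemize}
On polynomials of degree $d$, regarded as symmetric tensors, (b) yields
\begin{equation}\label{transv}
\{q,\cdot\}_2=2\sum_{i<j}Q'_{ij}=c_\fk-d\,(m+\tfrac12)-\tfrac12d(d-1).
\end{equation}
As $q$ is $\fk$-invariant, the case $d=4$ is the first claim.

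The eigenvalues of $c_\fk$ on $\fk$ are $0$ on the centre, and as follows on the simple ideals:
\[
\begin{array}{c|ccccccc}
\fg_\C&\mathfrak{sl}_{m+2}&\mathfrak{so}_{m+4}&G_2&F_4&E_6&E_7&E_8\\ \hline
m&m\ge1&m\ge3&2&7&10&16&28\\
{[\fk,\fk]_\C}&\mathfrak{sl}_m&\mathfrak{sl}_2\oplus\mathfrak{so}_m&\mathfrak{sl}_2&\mathfrak{sp}_6&\mathfrak{sl}_6&\mathfrak{so}_{12}&E_7\\
c_\fk&2m&4,\ 2m-4&4/3&8&12&20&36
\end{array}
\]
All of them are smaller than $2m+2$.

The operators $L_3$ and $L_4$ are non-zero scalars. On quadratic forms $\{q,\cdot\}_2$ is negative on $\fk$ by~\eqref{transv}, and equals $2$ on the quotient by (a). So $L_2=\{q,\cdot\}_2-(2m+2)$ is invertible.

Finally let $\varphi$ be a cubic with $L_1\varphi=0$. By~\eqref{transv}, $c_\fk\varphi=(3m+\frac92)\varphi$. Also $6\varphi=2\sum(1-Q'_{ij})\varphi$, so by (a) $\varphi$ lies in a quotient of the module $\fk\otimes\fg_{-1}$. The inner product of a root of $\fk$ with a root of $\fg_{-1}$ is at most $1$. Hence every eigenvalue of $c_\fk$ on $\fk\otimes\fg_{-1}$ is smaller than $(2m+2)+(m+\frac12)+2=3m+\frac92$. Thus $\varphi=0$.
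\end{proof}

\subsection{The cone}
Let $\hat N\to N$ be the bundle of positive densities. We denote the point $e^{\Lambda x^0}|dx|$ by $(x^0,x^i)$ and put $\eu=\p/\p x^0$. A covector $p=p_0dx^0+p_idx^i$ with $p_0=p(\eu)>0$ determines the point $\xi_i=p_i/p_0$ of $M$. With $\varsigma=dx^0+\xi_idx^i$, an adapted metric $g$ defines a metric
\[
\hat g=2\varsigma\,(dp_0-p_0\varsigma)+p_0\,g
\]
on $\{p_0>0\}\subset T^*\hat N$, independently of the chart. In the coordinates $(x^\alpha,p_\alpha)$ this is a Walker metric with
\begin{equation}\label{Ahat}
\hat A_{00}=-p_0,\qquad \hat A_{0i}=-p_i,\qquad \hat A_{ij}=p_0(A_{ij}-\xi_i\xi_j).
\end{equation}

\begin{lemma}\label{lem_cone}
The metric $\hat g$ is Ricci-flat if and only if $\Ric(g)=\Lambda g$.
\end{lemma}
\begin{proof}
From~\eqref{Ahat} we get $\hat a_0=-\Lambda$ and $\hat a_i=a_i-\Lambda\xi_i$. In the coordinates $(x^0,x^i,p_0,\xi_i)$ we have $\hat\delta_0=\eu+p_0\,\p/\p p_0$ and $\hat\delta_i=\delta_i+\xi_ip_0\,\p/\p p_0$. Hence $[\hat\delta_0,\hat\delta_i]=0$ and $[\hat\delta_i,\hat\delta_j]=[\delta_i,\delta_j]$. So the only non-zero components of $\hat T$ are $\hat T_{ijk}=p_0T_{ijk}$, and the only non-zero components of $\hat E$ are $\hat E_{ij}=E_{ij}$. Now apply Proposition~\ref{prop_ricci} to both metrics.
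\end{proof}

If $A_{ij}=\xi_i\xi_j$, then $\hat A_{\alpha\beta}=-\hat\Gamma^\gamma_{\alpha\beta}p_\gamma$ for the flat connection $\hat\Gamma$ with affine coordinates $z=e^{x^0}(1,x^1,\dots,x^n)$. In that case $\hat g=2\,d\eta_\alpha dz^\alpha$, where $\eta_\alpha$ are the momenta conjugate to $z^\alpha$. Note that $\eu=z^\alpha\p/\p z^\alpha$ and $p_0=z^\alpha\eta_\alpha$.

\subsection{The Einstein metric}
We now use only Darboux charts, in which the contact distribution is the kernel of $\vartheta=dx^n+\sum_{a=1}^m(x^adx^{a+m}-x^{a+m}dx^a)$. Since $\Lambda=2m+2$ and $\vartheta\wedge(d\vartheta)^m$ is a fixed multiple of the coordinate volume form, $e^{2x^0}\vartheta$ is independent of the chart up to sign. The sign will play no role. We have $e^{2x^0}\vartheta=\varpi(z,dz)$ for a symplectic form $\varpi$ on $\hat N$ with constant coefficients.

Identify covectors with vectors by $\eta_\alpha=\varpi_{\alpha\beta}y^\beta$, so that $p_0=\varpi(z,y)$. At each point of $\hat N$ the space $\{y:p_0=0\}/\R z$ is the contact plane. It inherits the symplectic form $\varpi$, and the $G_0$-structure equips it with the quartic $q$.

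Let $\PP_j$ be the space of functions of $(z,y)$ which are homogeneous polynomials of degree $j$ in $y$, invariant under $y\mapsto y+tz$, and homogeneous of degree $j-4$ in $z$. Restriction to $p_0=0$ identifies $\PP_j/p_0\PP_{j-1}$ with the sections of a bundle of polynomials of degree $j$ on the contact planes. Since $q$ scales like $\varpi^2$, it is an element of $\PP_4/p_0\PP_3$. We call an adapted metric \emph{admissible} if
\begin{equation}\label{adm}
\hat g=2\,d\eta_\alpha dz^\alpha+2\,\frac{\p^2F}{\p y^\alpha\p y^\beta}\,dz^\alpha dz^\beta,\qquad F=\frac{\Theta}{p_0},\qquad \Theta\in\PP_4,\quad \Theta|_{p_0=0}=q .
\end{equation}

Every such $\Theta$ defines an adapted metric. Indeed, the Hessian term is annihilated by $\eu$, is homogeneous of degree one in $\eta$, and is invariant under $(z,\eta)\mapsto(sz,\eta/s)$. So it equals $2p_0A'_{ij}(x,\xi)dx^idx^j$, and~\eqref{Ahat} holds with $A_{ij}=\xi_i\xi_j+A'_{ij}$. The tensor $A$ is a polynomial in $\xi$, so it is defined on whole fibres of $M$. Its leading term has degree four and equals $2q\otimes\vartheta^2$. As $\varpi$ is skew, the Hessian has no divergence with respect to $\eta$, whence $a_i=\Lambda\xi_i$.

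Admissibility does not depend on the Darboux chart. The flat connections of two charts both preserve $\varpi$, are invariant under $\eu$, and satisfy $\nabla\eu=\mathrm{Id}$. Their difference, with an index lowered by $\varpi$, is thus the totally symmetric tensor of a cubic in $\PP_3$. So a change of chart changes $F$ by an element of $\PP_3$, and $\Theta$ by an element of $p_0\PP_3$.

\begin{theo}\label{theo_contact}
A parabolic contact structure of non-symplectic type has exactly one admissible metric $g$ on $M$ with $\Ric(g)=\Lambda g$.
\end{theo}
\begin{proof}
It suffices to prove existence and uniqueness in a chart. The Walker metric~\eqref{adm} has $a_\alpha=0$, and~\eqref{Eform} becomes the formula of~\cite[\S3.2]{Du},
\[
E_{\alpha\beta}=\frac{\p^2}{\p y^\alpha\p y^\beta}\Big(\Box F-\tfrac12\{F,F\}_2\Big),\qquad \Box=\frac{\p^2}{\p z^\gamma\p\eta_\gamma}.
\]
The function in brackets is homogeneous of degree two in $y$. By Lemma~\ref{lem_cone}, $g$ is therefore Einstein if and only if this function vanishes.

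If $\varphi$ has degree $d$ in $y$ and degree $d'$ in $z$, then $p_0=z^\alpha\eta_\alpha$ gives
\begin{equation}\label{box}
\Box(p_0^k\varphi)=p_0^k\,\Box\varphi+k(d+d'+n+k)\,p_0^{k-1}\varphi .
\end{equation}
The operator $\Box$ commutes with $z^\alpha\p/\p y^\alpha$, so it maps $\PP_j$ to $\PP_{j-1}$. The Hamiltonian vector field of $p_0$ in the variable $y$ is $\pm z^\alpha\p/\p y^\alpha$, and it annihilates $p_0$ and every $\PP_j$. Hence on these functions $\{\cdot,\cdot\}_2$ is linear over powers of $p_0$, and on $p_0=0$ it restricts to the corresponding operation on the contact plane. Multiplying by $-p_0^2$, the Einstein equation becomes $\Psi(\Theta)=0$, where
\[
\Psi(\Theta)=\tfrac12\{\Theta,\Theta\}_2+(2m+4)\,\Theta-p_0\,\Box\Theta\ \in\PP_4 .
\]

By the first claim of Lemma~\ref{lem_q}, $\Psi(\Theta)\in p_0\PP_3$ for every $\Theta$ extending $q$. Let $1\le k\le4$ and $\varphi\in\PP_{4-k}$. Then~\eqref{box} gives, modulo $p_0^{k+1}$,
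\[
\Psi(\Theta+p_0^k\varphi)-\Psi(\Theta)\equiv p_0^k\Big(\{q,\varphi\}_2+\big(2m+4-k(2m+5-k)\big)\varphi\Big)=p_0^k\,L_k\varphi .
\]
By Lemma~\ref{lem_q}, $L_k$ is a bundle automorphism. So if $\Psi(\Theta)$ is divisible by $p_0^k$, there is a correction $\varphi$, unique modulo $p_0$, which makes it divisible by $p_0^{k+1}$. After the four steps $k=1,\dots,4$ the quartic $\Psi(\Theta)$ is divisible by $p_0^5$, so it vanishes. The same formula shows that two solutions which agree modulo $p_0^k$ agree modulo $p_0^{k+1}$.
\end{proof}

\begin{rmk}\label{rmk_C}
The contact grading of the symplectic algebra gives contact projective structures. The regular normal geometries of that type are torsion-free~\cite[\S4.2.6]{CS}, so Theorem~\ref{theo_tf} covers them. In that case $q=0$, and $F$ reduces to a Ricci-flat symplectic connection on $\hat N$, as in the work of Fox~\cite{Fox}.
\end{rmk}

\section{Local characterization of the metric}

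\subsection{Einstein metrics with a parallel null distribution}
Let $(M',g)$ be a $2n$-dimensional Einstein manifold with non-zero scalar curvature and a parallel null distribution $V$ of rank $n$. After multiplying $g$ by a constant we may assume $\Ric(g)=\Lambda g$. In Walker coordinates Proposition~\ref{prop_ricci} gives $a_i=\Lambda\xi_i+b_i(x)$, and a translation of $\xi$ removes $b_i$. Locally $g$ is thus an adapted metric over the leaf space $N$ of $V$, with $a_i=\Lambda\xi_i$.

\begin{rmk}
It follows that the curvature of $\det V$ is a symplectic form on $M'$. The curvature of a real line bundle is exact, so $M'$ cannot be compact; compare the exactness argument in~\cite{BL}.
\end{rmk}

The curvature of $g$ has a well-defined component
\[
C(v,w;X,Y)=g(R(v,X)w,Y),\qquad v,w\in V,\quad X,Y\in TM'/V\cong V^* .
\]
By~\eqref{curv} it is $C^{kl}_{ij}=\p^k\p^lA_{ij}$. Given a $|1|$-graded $\fg$ with $\dim\fg_1=n$, we say that $(g,V)$ has \emph{type $\fg$} if at each point some linear isomorphism $V\to\fg_1$ carries $C$ to~\eqref{modelC}. For $n=2$ and $V$ anti-self-dual, the trace-free part of $C\in\mathrm{End}(S^2V)$ is the self-dual Weyl tensor. So type $\mathfrak{sl}(3,\R)$ means that $g$ is anti-self-dual, and the next theorem contains the characterization in~\cite{DM}.

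\begin{theo}\label{theo_char}
Let $\fg$ be $|1|$-graded with $\fg_\C$ simple. Let $g$ be a $2n$-dimensional metric with $\Ric(g)=\Lambda g$ and a parallel null distribution $V$ of rank $n$. Then $(g,V)$ is locally isomorphic to the metric of Theorem~\ref{theo_ahs} for a normal parabolic geometry with Lie algebra $\fg$, together with its vertical distribution, if and only if it has type $\fg$.
\end{theo}
\begin{proof}
Necessity is clear from~\eqref{quad}. For the converse we complexify in the algebraic steps. Let $\KK_\pm\subset\fg_{\pm1}$ be the $G_0$-orbits of root vectors for $\pm\theta$, and let $U_\pm\subset S^2\fg_{\pm1}$ be the irreducible modules spanned by their squares. On $U_\pm$ we have $Q=|\theta|^2$. We use the following classical fact~\cite{CV,Bo}: the complementary submodule $U'_\pm$ is zero for the projective grading, and otherwise $Q$ acts on it by a single negative scalar.

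\smallskip
\emph{Step 1: $C$ is constant along $V$.} Work at one point, in a frame in which $C$ equals~\eqref{modelC}. Put $S(\xi;X,Y)=\frac12C^{kl}_{ij}\xi_k\xi_lX^iY^j$ and $\lambda=\Lambda|\theta|^2$. Then
\begin{equation}\label{rankone}
S(\xi;X,Y)=\lambda\,\xi(X)\xi(Y)\qquad\text{if }\ \xi\in\KK_+\ \text{ or }\ X=Y\in\KK_- .
\end{equation}
Since $C$ stays in one $\mathrm{GL}(n)$-orbit, each $\p^mC$ is the action on $C$ of some $b^m\in\mathfrak{gl}(\fg_{-1})$. For $X\in\KK_-$ consider the cubic $f(\xi)=\frac16(\p^k\p^l\p^mA_{ij})X^iX^j\xi_k\xi_l\xi_m$. Its partial derivatives are the contractions of $\p^mC$, so~\eqref{rankone} gives, for a suitable sign of $b^m$,
\begin{equation}\label{grad}
\frac{\p f}{\p\xi_m}=2\lambda\,\xi(X)\,\xi(b^mX)-2\,S(\xi;X,b^mX).
\end{equation}
By~\eqref{rankone} again, the gradient of $f$ vanishes on $\KK_+$.

We claim that $f=0$. We may assume that $X$ is a root vector for $-\theta$. The coroot $\theta^\vee$ has eigenvalues $2,1,0$ on $\fg_1$. Write $\xi=(s,u,v)$ accordingly, with $s=\xi(X)$. As $S$ is invariant under $\theta^\vee$, every monomial in~\eqref{grad} has weight at least $2$, so it is divisible by $s$ or quadratic in $u$. Therefore
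\[
f=s^2f_1(s,u,v)+s\,f_2(u)+f_3(u),\qquad \deg f_j=j .
\]
The gradient vanishes at $(1,0,0)\in\KK_+$, so $f_1=0$. For each root $\beta$ of $\fg_1$ of weight $1$, the difference $\beta-\theta$ is a root of $\fg_0$. Applying exponentials of these root spaces to $(1,0,0)$ gives points $(1,u,v)\in\KK_+$ with arbitrary $u$. Hence $f_2=0$, and then $f_3=0$.

Now~\eqref{grad} says that the symmetric product of $X$ and $b^mX$ lies in the $|\theta|^2$-eigenspace $U_-$ of $Q$, for all $X\in\KK_-$. So $b^m$ preserves $U_-$. The Lie algebra of all endomorphisms of $\fg_{-1}$ preserving $U_-$ contains $\fg_0$. It thus acts irreducibly, so it is reductive with scalar centre and preserves a complement to $U_-$. This complement is $\fg_0$-invariant, hence equals $U'_-$. Consequently $b^m$ commutes with $Q$ on $S^2\fg_{-1}$, and $\p^mC=0$.

\smallskip
\emph{Step 2: comparison with the canonical metric.} By Step 1, $A$ has the form~\eqref{quad}. Lemma~\ref{lem_quad} shows that $\Gamma^j_{ij}=0$ and $\nabla_kC^{kl}_{ij}=0$, and that $\Rho$ is determined by $\nabla$ and $C$. A local frame in which $C$ equals~\eqref{modelC} generates a $G_0$-structure on $N$. By~\cite[\S3.1]{CS} it underlies a normal parabolic geometry; for the projective grading we take the geometry of the projective class of $\nabla$. In the same chart, the canonical metric of this geometry has the form~\eqref{quad} with the same $C$ and some connection $\nabla'$. It remains to show that $\nabla'=\nabla$.

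In the projective case both connections lie in one projective class and preserve $|dx|$, so they agree. In the other cases the difference $t=\Gamma'-\Gamma\in\fg_{-1}\otimes S^2\fg_1$ satisfies
\[
0=t^m_{kl}C^{kl}_{ij}-t^l_{ki}C^{km}_{lj}-t^l_{kj}C^{km}_{il}=2\Lambda\big((Q_{12}+Q_{01}+Q_{02})\,t\big)^m_{ij},
\]
where the subscripts $0,1,2$ label the three tensor factors.

\smallskip
\emph{Step 3: $Q_{12}+Q_{01}+Q_{02}$ is invertible for non-projective gradings.} Let $\alpha$ be the simple root in $\fg_1$. It is long, and for a non-projective grading it is orthogonal to $\theta$. Let $U\subset S^2\fg_1$ be an irreducible summand with highest weight $\nu$. A summand of $\fg_{-1}\otimes U$ has highest weight $\nu-\beta$ for a root $\beta$ of $\fg_1$. Comparing Casimir eigenvalues, on this summand
\[
Q_{01}+Q_{02}=-(\nu,\beta)-(\rho_0,\beta-\alpha)-\tfrac12\big(|\alpha|^2-|\beta|^2\big).
\]
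Roots of $\fg_1$ have non-negative inner products with each other, so all three terms are non-positive. If $U\subset U'_+$, then $Q_{12}<0$ and the total is negative.

Let $U=U_+$, so that $\nu=2\theta$ and $Q_{12}=|\theta|^2$. If $\beta=\alpha$, the total is $|\theta|^2\ne0$. If $\beta\ne\alpha$, then $\beta-\gamma$ is a root for some simple root $\gamma$ of $\fg_0$. By the multiplicity formula of~\cite{PRV}, the highest weight $\nu-\beta$ can then occur only if $(\nu,\gamma)>0$. Thus $(\theta,\beta)\ge(\theta,\gamma)\ge\frac12|\theta|^2$, and the total is at most $-(\rho_0,\beta-\alpha)<0$. Hence $t=0$.
\end{proof}

\subsection{Lift of infinitesimal automorphisms}
Every vector field on $N$ has a natural lift to the bundle $M$, and the lift preserves $\Omega$.

\begin{theo}\label{theo_kill}
Let $g$ be the metric of Theorem~\ref{theo_ahs}, with $\fg_\C$ simple, or the metric of Theorem~\ref{theo_contact}. For every open set $N'\subset N$, the Killing fields of $g$ on $\pi^{-1}(N')$ are exactly the natural lifts of the infinitesimal automorphisms of the geometry on $N'$.
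\end{theo}
\begin{proof}
The lifts are Killing fields because $g$ is canonical. Conversely, let $K$ be a Killing field. Since $K$ preserves the Levi-Civita connection, the bundle map $V\to TM/V$ given by $v\mapsto[K,v]$ is parallel. It therefore commutes with the curvature endomorphism $R(\p^k,\delta_k)$. By~\eqref{curv} this endomorphism acts by $\Lambda$ on $V$, and hence by $-\Lambda$ on $TM/V$. So the map vanishes, and $K$ projects to a vector field $K_N$ on $N'$.

The field $K$ preserves the connection on $|\det V|\cong\pi^*D$, which is the tautological one as $a_i=\Lambda\xi_i$. So does the natural lift of $K_N$. Their difference is a vertical field preserving $\xi_idx^i$, and thus it is zero.

It remains to see that $K_N$ preserves the geometry. In the $|1|$-graded case it preserves $C$. An endomorphism fixing~\eqref{modelC} extends to a degree zero derivation of $\fg$, so it lies in $\fg_0$. Hence $K_N$ preserves the $G_0$-structure. In the projective case it also preserves the class of the connection read off from~\eqref{quad}.

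In the contact case $K_N$ preserves the leading term $2q\otimes\vartheta^2$ of $A$, hence the contact distribution and $q$. An element of $\mathfrak{sp}(\fg_{-1})$ fixing $q$ normalises $\fk$, by (a) in the proof of Lemma~\ref{lem_q}. By Schur's lemma $\fk$ contains its centraliser in $\mathfrak{sp}(\fg_{-1})$, and being reductive it is then its own normaliser. So again $K_N$ preserves the $G_0$-structure. In all cases the structure preserved by $K_N$ determines the parabolic geometry~\cite[\S3.1]{CS}.
\end{proof}

\section{Examples}

\subsection{Homogeneous models}
For $N=G/P$ we have $M=G/G_0$. Two invariant adapted metrics differ by a $G_0$-invariant element of $S^2\fp_+$, and the only such element is zero. So all three constructions give the same metric, namely the homogeneous para-K\"ahler Einstein metric of~\cite{AMT}.

\subsection{CR and Lagrangian contact structures}
A Lagrangian contact structure is given by an involution $I$ of the contact distribution with Lagrangian eigenbundles. A non-degenerate partially integrable almost CR structure of hypersurface type is given by a compatible complex structure $J$. The quartics are
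\[
q(y)=\tfrac18\,\varpi(y,Iy)^2\qquad\text{and}\qquad q(y)=-\tfrac18\,\varpi(y,Jy)^2 .
\]
Whether or not $I$ and $J$ are integrable, Theorem~\ref{theo_contact} gives an Einstein metric of signature $(2m+1,2m+1)$ whose Killing algebra is the symmetry algebra of the structure. For $m=1$ this attaches a six-dimensional Einstein metric to every second order ODE modulo point transformations, and to every Levi non-degenerate real hypersurface in $\C^2$.

\subsection{Distributions}
Quaternionic contact structures in dimension at least $11$, and $(2,3,5)$-distributions, are torsion-free~\cite[\S4.3]{CS}. Their Cartan metrics~\eqref{g0} are therefore Einstein. A generic distribution of rank $l\ge4$ in dimension $l(l+1)/2$ has torsion in general. It induces an almost spinorial structure on the same manifold~\cite{DS}, and $M$ depends only on the manifold. Theorem~\ref{theo_ahs} thus provides a canonical Einstein metric in this case too.

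\end{document}
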